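\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{notn}{Notation}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\hc}{\mathcal{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\spec}{{\rm Spec}}
\newcommand{\id}{{\rm id}}

\title{Primitive ideals in quantum Schubert cells:\\ a short proof of the dimension formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\renewcommand{\thefootnote}{}\footnotetext{{\it 2020 Mathematics Subject Classification.} {\it Primary}: 16T20, 17B37; {\it Secondary}: 17B22, 20F55.}}

\begin{abstract}
Let $w$ be an element of the Weyl group of a simple complex Lie algebra. The prime and primitive spectra of the quantum Schubert cell $U_q[w]$ split into strata indexed by the elements $v\leq w$. Bell, Casteels and Launois, and independently Yakimov, proved that the stratum of $v$ has dimension $\dim\ker(v+w)$. We give a short proof of this formula, valid over any field and for any $q$ that is not a root of unity. By the standard reduction to a quantum torus, one has to compare $\ker(v+w)$ with the kernel of a skew-symmetric matrix. We show that the two kernels parametrise the same polygonal paths, the first by their starting points and the second by their steps.
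\end{abstract}

\section{Introduction}

Let $\g$ be a simple complex Lie algebra with Weyl group $W$, and let $w\in W$. The quantum Schubert cell $U_q[w]$ of De Concini, Kac and Procesi \cite{DKP} is the subalgebra of $U_q(\g)$ generated by Lusztig's root vectors for a reduced decomposition of $w$. A torus acts on this algebra, and the theory of Goodearl and Letzter \cite{GL2} divides its prime spectrum into strata, one for each torus-invariant prime. M\'eriaux and Cauchon \cite{MC} and Yakimov \cite{Y1} indexed these primes by the elements $v\leq w$ in the Bruhat order; the two indexings agree by \cite{GY}. Each stratum is the spectrum of a commutative Laurent polynomial ring, and the closed points of the strata are the primitive ideals. The purpose of this paper is to give a short proof of the formula for the number of variables.

\begin{thm}[\cite{BCL}; see also \cite{Y2,Y3}]
\label{intro}
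For every $v\leq w$, the stratum of $U_q[w]$ indexed by $v$ has dimension $\dim\ker(v+w)$.
\end{thm}

The earlier proofs known to us are of two kinds. Those of Yakimov start from a description of the invariant primes by Demazure modules, and construct enough central elements to bound the dimension from below. The opposite inequality comes from Poisson geometry in \cite{Y2}, where $q$ is transcendental over $\Q$, and from a further analysis of the centre in \cite[Proposition 4.1]{Y3}.

The proof of Bell, Casteels and Launois \cite{BCL} starts from Cauchon's deleting derivations algorithm, which expresses the dimension as the nullity of a skew-symmetric $m\times m$ matrix $M$ \cite{BL}. The problem is then to identify $\ker M$ with $\ker(v+w)$. De Concini and Procesi had done this for $v=\id$ \cite[Lemmas 10.4 and 10.6]{DP}. For general $v$, the argument of \cite{BCL} introduces an auxiliary map $\Q^m\oplus V\to\Q^m$, where $V$ is the rational span of the roots, and proves that it is onto. It then builds elements of the kernel of this map from two technical lemmas, shows by induction that they are independent, and reads the isomorphism off the resulting basis. For quantum matrices there is also a combinatorial proof \cite{BCL2}.

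We start from the same matrix $M$, and replace all that follows by one observation. Two points are mirror images in the hyperplane $b^\perp$ exactly when their difference is parallel to $b$ and their sum is orthogonal to $b$. Consider the paths from a point to its negative whose $m$ steps are parallel to $m$ given roots. The steps can be chosen freely and determine the path, so these paths form a copy of $\Q^m$. In these coordinates, the $m$ orthogonality conditions are the $m$ rows of $M$. Hence $\ker M$ consists of the paths along which a point is reflected $m$ times and arrives at its negative. The product of these reflections is $wv^{-1}$, and the theorem follows. The argument needs no auxiliary map, dimension count or weights, and it gives injectivity and surjectivity together.

Several ingredients have precedents. The explicit isomorphisms that we obtain are those of \cite{BCL}. In hindsight, the operators $u_\ell^\Delta$ and $v_\ell^\Delta$ of that paper compute the differences and sums of consecutive points on our paths, and \cite[Lemma 3.3]{BCL} is one direction of the mirror criterion. What we add is to use the criterion as an equivalence, after solving for the path in terms of its steps. When the $m$ roots form a basis of $V$, our Lemma \ref{paths} also follows from the classical formula $-L^{-1}L^{T}$ for the product of their reflections, where $L$ is the lower triangular matrix such that $L+L^T$ is the Gram matrix \cite{Cox,How}. Here the roots are usually dependent, and we do not use that formula. Finally, the factorisation of $wv^{-1}$ into reflections is standard; it appears in a related setting in \cite{CMY}.

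\medskip

The following conventions are in force.
\begin{enumerate}
\item[$(i)$] $\K$ is an arbitrary field, and $q\in\K^*$ is not a root of unity.
\item[$(ii)$] $[t]:=\{1,\dots,t\}$.
\item[$(iii)$] Kernels of matrices and of linear maps are taken over $\Q$.
\end{enumerate}

\section{Prime and primitive spectra of $U_q[w]$}

This section recalls the known reduction to linear algebra, which our proof shares with \cite{BCL}.

\subsection{Notation}

Let $\alpha_1,\dots,\alpha_n$ be the simple roots of $\g$ and let $V$ be their $\Q$-span. We equip $V$ with the $W$-invariant inner product $\langle\ ,\ \rangle$ for which $\langle\alpha,\alpha\rangle=2$ when $\alpha$ is a short root. For nonzero $b\in V$, we write
$$b^\vee:=\frac{2b}{\langle b,b\rangle},\qquad s_b(p):=p-\langle b^\vee,p\rangle\, b\quad(p\in V),$$
and we abbreviate $s_{\alpha_i}$ to $s_i$. Fix $w\in W$ and a reduced decomposition $w=s_{i_1}\cdots s_{i_t}$, and put
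$$\beta_k:=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k})\qquad(k\in[t]).$$

\begin{notn}
A {\it diagram} is a subset $\Delta$ of $[t]$. Write $[t]\setminus\Delta=\{t_1<\cdots<t_m\}$.
\begin{enumerate}
\item $w^\Delta\in W$ is the product of the subword of $s_{i_1}\cdots s_{i_t}$ in the positions of $\Delta$.
\item $M(\Delta)$ is the skew-symmetric $m\times m$ matrix with $(k,\ell)$-entry $\langle\beta_{t_k},\beta_{t_\ell}\rangle$ for $k<\ell$. It is denoted $M(w^\Delta)$ in \cite{BCL}.
\end{enumerate}
\end{notn}

\subsection{Quantum Schubert cells and the torus action}

Let $E_1,\dots,E_n$ be the positive Chevalley generators of the $\K$-algebra $U_q(\g)$, and let $T_1,\dots,T_n$ be Lusztig's automorphisms, normalised as in \cite[Chapter 8]{Jan}. The algebra $U_q[w]$ is generated by the elements $E_{\beta_k}:=T_{i_1}\cdots T_{i_{k-1}}(E_{i_k})$ with $k\in[t]$. The torus $\hc:=(\K^*)^n$ acts on the algebra generated by the $E_i$ through $h.E_i=h_iE_i$, and this action preserves $U_q[w]$. The {\it $\hc$-stratum} of an $\hc$-invariant prime $J$ is
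$$\spec_J(U_q[w]):=\Big\{P\in\spec(U_q[w])\ \Big|\ \bigcap_{h\in\hc}h.P=J\Big\}.$$
These sets partition the prime spectrum, and a prime is primitive if and only if it is maximal in its stratum \cite[II.2 and Theorem II.8.4]{BG}.

\subsection{Reduction to a quantum torus}

Let $\overline{R}$ be the quantum affine space over $\K$ with generators $Y_1,\dots,Y_t$ and relations
$$Y_kY_\ell=q^{\langle\beta_k,\beta_\ell\rangle}Y_\ell Y_k\qquad(k<\ell).$$
The deleting derivations algorithm provides an embedding $\varphi:\spec(U_q[w])\to\spec(\overline{R})$ with the following properties.

\begin{thm}
\label{cauchon}
$ $
\begin{enumerate}
\item {\rm (Cauchon \cite[Th\'eor\`emes 5.1.1, 5.5.1 and 5.5.2]{Cau})} For each $\hc$-invariant prime $J$ of $U_q[w]$ there is a diagram $\Delta$, called the Cauchon diagram of $J$, such that $\varphi$ maps $\spec_J(U_q[w])$ homeomorphically onto
$$X_\Delta:=\{P\in\spec(\overline{R})\mid Y_k\in P\Leftrightarrow k\in\Delta\}.$$
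\item {\rm (M\'eriaux--Cauchon \cite[Section 5.3]{MC})} The map $J\mapsto w^\Delta$ is a bijection from the set of $\hc$-invariant primes onto $\{v\in W\mid v\leq w\}$.
\end{enumerate}
\end{thm}

The second part defines the stratum {\it indexed by $v$} in Theorem \ref{intro}. The first has the following consequence, due to Bell and Launois, whose proof we recall.

\begin{prop}[{\cite[Theorem 3.1]{BL}}]
\label{torus}
If $J$ has Cauchon diagram $\Delta$, then $\spec_J(U_q[w])$ is homeomorphic to the prime spectrum of a commutative Laurent polynomial ring over $\K$ in $\dim\ker M(\Delta)$ variables.
\end{prop}

\begin{proof}
Factor out the $Y_k$ with $k\in\Delta$ and invert the others. This identifies $X_\Delta$ with the prime spectrum of the quantum torus on $Y_{t_1},\dots,Y_{t_m}$. The prime spectrum of a quantum torus is homeomorphic to that of its centre \cite[Corollary 1.5]{GL1}. For $x\in\Z^m$, conjugation by $Y_{t_k}$ multiplies the monomial $Y_{t_1}^{x_1}\cdots Y_{t_m}^{x_m}$ by $q^{(M(\Delta)x)_k}$. Since $q$ is not a root of unity, the centre is spanned by the monomials with $x\in\Z^m\cap\ker M(\Delta)$. A basis of this lattice gives the required variables.
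\end{proof}

\section{Dimension of the strata}

\subsection{Main theorem}

Let $\Delta$ be any diagram, Cauchon or not. We regard $w+w^\Delta$ as an endomorphism of $V$.

\begin{thm}
\label{main}
The formula
$$\Phi(x):=\frac12\,(w^\Delta)^{-1}\Big(\sum_{k=1}^m x_k\beta_{t_k}\Big)$$
defines an isomorphism $\Phi:\ker M(\Delta)\to\ker(w+w^\Delta)$.
\end{thm}

The factor $\frac12$ is there only to match the normalisation of \cite{BCL}.

\subsection{A lemma on reflections}

For $b,p,p'\in V$ with $b\neq0$, we have the mirror criterion
\begin{equation}
\label{mirror}
p'=s_b(p)\quad\Longleftrightarrow\quad p-p'\in\Q b\ \mbox{ and }\ \langle b,p+p'\rangle=0.
\end{equation}
Indeed, if $p'=p-cb$, then $\langle b,p+p'\rangle=2\langle b,p\rangle-c\langle b,b\rangle$, which vanishes exactly when $c=\langle b^\vee,p\rangle$.

\begin{lem}
\label{paths}
Let $b_1,\dots,b_m$ be nonzero vectors of $V$, let $r_k:=s_{b_k}$, and let $M$ be the skew-symmetric matrix with $(k,\ell)$-entry $\langle b_k,b_\ell\rangle$ for $k<\ell$. Then $x\mapsto\sum_k x_kb_k$ is an isomorphism from $\ker M$ onto $\ker(\id+r_m\cdots r_1)$.
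\end{lem}

\begin{proof}
Call a sequence $(p_0,\dots,p_m)$ in $V$ a {\it path} if $p_m=-p_0$ and there are scalars $x_k\in\Q$, necessarily unique, with
$$p_{k-1}-p_k=2x_kb_k\qquad(k\in[m]).$$
Adding these equations forces $p_0=\sum_\ell x_\ell b_\ell$. So each $x\in\Q^m$ belongs to exactly one path, namely
$$p_k=\sum_{\ell>k}x_\ell b_\ell-\sum_{\ell\leq k}x_\ell b_\ell\qquad(0\leq k\leq m).$$
The terms with $\ell=k$ cancel in $p_{k-1}+p_k$, and therefore
$$\langle b_k,p_{k-1}+p_k\rangle=2\sum_{\ell>k}\langle b_k,b_\ell\rangle x_\ell-2\sum_{\ell<k}\langle b_k,b_\ell\rangle x_\ell=2(Mx)_k.$$
By (\ref{mirror}), the paths with $Mx=0$ are thus exactly the sequences such that $p_m=-p_0$ and $p_k=r_k(p_{k-1})$ for all $k\in[m]$. Such a sequence is determined by $p_0$, and a vector $p_0$ starts one if and only if $r_m\cdots r_1(p_0)=-p_0$.
\end{proof}

\subsection{Proof of the main theorem}
\label{proof}

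Take $b_k:=\beta_{t_k}$ in Lemma \ref{paths}, so that $M=M(\Delta)$. Since
$$s_{\beta_j}=(s_{i_1}\cdots s_{i_{j-1}})\,s_{i_j}\,(s_{i_1}\cdots s_{i_{j-1}})^{-1},$$
left multiplication by $s_{\beta_j}$ deletes the $j$th letter of any word that begins with $s_{i_1}\cdots s_{i_j}$. Deleting the letters of $w$ in positions $t_m,\dots,t_1$, in that order, gives $r_1\cdots r_mw=w^\Delta$. Hence
$$w+w^\Delta=(\id+r_m\cdots r_1)\,w^\Delta.$$
So $(w^\Delta)^{-1}$ maps $\ker(\id+r_m\cdots r_1)$ isomorphically onto $\ker(w+w^\Delta)$, and Theorem \ref{main} follows from the lemma. \qed

\subsection{Inverse bijection}

This subsection and the next are not needed for Theorem \ref{intro}. They show that the paths also give the inverse map found in \cite{BCL}.

Let $\gamma\in\ker(w+w^\Delta)$. The path of $x=\Phi^{-1}(\gamma)$ starts at $p_0=2w^\Delta(\gamma)$, and the equation $p_k=r_k(p_{k-1})$ says that $2x_k=\langle b_k^\vee,p_{k-1}\rangle$. Thus
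$$x_k=\langle b_k^\vee,\,r_{k-1}\cdots r_1w^\Delta(\gamma)\rangle=\langle(\beta_{t_k}^\Delta)^\vee,\,w^\Delta(\gamma)\rangle,\qquad\mbox{where }\ \beta_{t_k}^\Delta:=r_1\cdots r_{k-1}(\beta_{t_k}).$$
By the deletion rule of Section \ref{proof}, the root $\beta_{t_k}^\Delta$ is obtained from the expression $s_{i_1}\cdots s_{i_{t_k-1}}(\alpha_{i_{t_k}})$ by keeping only the reflections in positions belonging to $\Delta$. So $\Phi^{-1}$ is the map $\Psi$ of \cite[Theorem 3.6]{BCL}.

\subsection{An example}

We revisit the example of \cite[Section 3.5]{BCL}, in which $\g$ has type $A_4$, $w=s_1s_2s_1s_3s_2s_4s_3s_2$ and $\Delta=\{2\}$. Write $e_{ij}$ for the root $\varepsilon_i-\varepsilon_j$, so that $\alpha_i=e_{i,i+1}$. Then $w^\Delta=s_2$ and
$$(b_1,\dots,b_7)=(e_{12},\,e_{23},\,e_{14},\,e_{24},\,e_{15},\,e_{25},\,e_{45}).$$
The product $r_7\cdots r_1$ is the permutation $(1\,3\,5)(2\,4)$, whose $(-1)$-eigenspace is spanned by $e_{24}=s_2(\alpha_3)$. Reflecting $p_0=2e_{24}$ seven times, we find that the points $\frac12p_k$ are
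$$e_{24}\to e_{14}\to e_{14}\to e_{41}\to e_{21}\to e_{25}\to e_{52}\to e_{42}.$$
The differences $\frac12(p_{k-1}-p_k)$ are $-b_1,\ 0,\ 2b_3,\ -b_4,\ -b_5,\ 2b_6,\ -b_7$. Therefore $\ker M(\Delta)$ is spanned by $(-1,0,2,-1,-1,2,-1)$. This agrees with \cite{BCL}, and we did not have to write down the matrix.

\subsection{Dimension of $\hc$-strata in $U_q[w]$}

Let $v\leq w$, let $J$ be the $\hc$-invariant prime indexed by $v$, and let $\Delta$ be its Cauchon diagram, so that $v=w^\Delta$. Proposition \ref{torus} and Theorem \ref{main} now give Theorem \ref{intro} in the following precise form.

\begin{thm}
The stratum $\spec_J(U_q[w])$ is homeomorphic to $\spec(\K[z_1^{\pm1},\dots,z_d^{\pm1}])$, where $d=\dim\ker(v+w)$. In particular,
$$\dim\spec_J(U_q[w])=\dim\ker(v+w).$$
\end{thm}

\end{document}
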